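# On the Second Critical Growth Rate in Context–Tree Prediction of Individual Sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

Ziv and Merhav showed that the best context–tree predictor with $S_N$ states can be matched, uniformly over binary sequences of length $N$, if and only if $S_N/N\to0$. For $S_N=aN$, their results place the minimax redundancy between $a/2$ and $1/2$, the latter being guaranteed by blind guessing. We show that there is a second critical point, located exactly at $a=1$. For every $a<1$ the minimax redundancy stays bounded away from $1/2$, and as $a\to1$ the gap is asymptotic to $(1-a)/\log_2\frac1{1-a}$.

A single predictor, which knows neither $N$ nor $S_N$, attains this gap and also has redundancy of the optimal order $\sqrt{S_N/N}$ at all growth rates. The converse bounds need no transient states and hold for almost every infinite sequence. In particular, a linear number of contexts cannot be matched even non-uniformly, which answers a question of Ziv and Merhav.

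## 1. Introduction

In universal prediction of individual sequences, no probabilistic model is assumed, and a predictor is judged against the best member of a reference class, chosen in hindsight (see [3] for a survey). Feder, Merhav and Gutman [2] treated finite–state predictors whose number of states stays fixed as the length $N$ of the sequence grows.

In [1], Ziv and Merhav considered context–tree predictors whose number of states, $S_N$, grows with $N$. They proved that the excess fraction of errors, or redundancy, can be made to vanish uniformly if and only if $S_N=o(N)$. Their algorithm has redundancy $O((S_N/N)^{1/3})$. For $S_N\approx aN$ they proved a lower bound of $a/2$, using transient states that memorize the beginning of the sequence. They left open whether the redundancy might still vanish for each infinite sequence separately.

More is known from prediction with expert advice [4]. Weighting over trees [5], [6] leads to redundancy $O(\sqrt{S_N/N})$, and this is the exact order for Markov predictors of fixed order and large $N$ [7]. Later work concerns memory–efficient context trees [8], mistake bounds for highly repetitive sequences [9], [10], and computationally defined reference classes [11]. These results leave the linear regime unresolved. The class contains at least $2^{2S-O(\log S)}$ distinct predictors, one for each shape of a tree with $S$ leaves. For $a>1/2$ this exceeds $2^N$, and a bound that depends only on the number of experts then says nothing beyond blind guessing.

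We therefore ask how many contexts the reference class may have before blind guessing becomes asymptotically minimax. The answer is $(1-o(1))N$, and we find the exact first–order behavior of the redundancy near this point. To our knowledge, neither result was known. The main step is to count the sequences that some context tree predicts well, instead of counting the trees. We show that, outside an exponentially small set of sequences, $L$ errors can save only about $L\log_2(N/L)$ of the roughly $N$ states needed for perfect prediction.

Section 2 states the result. Sections 3 and 4 prove the upper and lower bounds, respectively, and the Appendix proves two lemmas.

## 2. Problem Formulation and Main Result

Logarithms are to base 2. We write $x_i^j=x_i\cdots x_j$ and $x^j=x_1^j$. A *predictor* $P$ assigns to each past $x^{t-1}$ a probability $p_t$ of guessing $x_t=1$. Its expected number of errors is $e_P(x^N)=\sum_{t\le N}|p_t-x_t|$.

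A *context tree* is a finite binary tree whose nodes are words. The root is the empty word, and each internal node $w$ has the two children $0w$ and $1w$. Every node is labeled by a bit. The guess for $x_t$ is the label of the leaf that is a suffix of $x^{t-1}$. If there is no such leaf, then $x^{t-1}$ is itself an internal node and its label is used. (This start–up convention is immaterial; see the end of Section 4.)

As in [1], a member of the class $\mathcal P_S^*$ consists of a context tree with $S^C\ge1$ leaves and a prefix tree with $S^T\ge0$ labeled internal nodes, called *transient states*, where $S^T+S^C\le S$. While $x^{t-1}$ is a transient state, its label is the guess. This lasts at most $S^T$ instants, after which the context tree takes over.

Let $\kappa(x^N,S)$ be the smallest fraction of errors on $x^N$ in $\mathcal P_S^*$. The redundancy and the minimax redundancy are
$$R_P(x^N,S)=\frac{e_P(x^N)}N-\kappa(x^N,S),\qquad \rho(N,S)=\inf_P\max_{x^N}R_P(x^N,S).$$
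Both are non–decreasing in $S$, and the choice $p_t\equiv\frac12$ gives $\rho\le\frac12$. We address two questions:

1. For which growth rates of $S_N$ does $\rho(N,S_N)$ stay below $1/2$, and by how much?
2. Can a predictor do better if its guarantee need not be uniform over sequences?

Below, "almost every" refers to fair coin tossing.

**Theorem 1.** *There are absolute constants $c,\epsilon_0>0$ and a predictor $U$, independent of $N$ and $S$, with the following properties.*

*(a) For all $1\le S\le N$,*
$$c\sqrt{S/N}\le\rho(N,S)\le\max_{x^N}R_U(x^N,S)\le14\sqrt{S/N}.$$

*(b) If $S=(1-\epsilon)N$ with $N^{-1/3}\le\epsilon\le\epsilon_0$, and $\lambda=\log(1/\epsilon)$, then*
$$\frac12-\frac{\epsilon}{\lambda}\le\rho(N,S)\le\max_{x^N}R_U(x^N,S)\le\frac12-\frac{\epsilon}{\lambda+12\sqrt\lambda}.$$

*(c) For every predictor $P$, almost every infinite sequence satisfies the following for all sufficiently large $N$:*

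- *$R_P(x^N,S)\ge c\sqrt{S/N}$ for all $\log^2N\le S\le N$;*
- *$R_P(x^N,S)\ge\frac12-\epsilon/\lambda$ for all $S$ as in (b).*

*All the statements remain true if transient states are forbidden.*

**Corollary 1.** *Let $\{S_N\}$ be any sequence of positive integers.*

*(i) Some predictor has $\limsup_NR_P(x^N,S_N)\le0$ for every infinite sequence if and only if $S_N/N\to0$.*

*(ii) Some predictor has $\limsup_NR_P(x^N,S_N)<\frac12$ for every infinite sequence if and only if $\limsup_NS_N/N<1$.*

*Whenever either goal is attainable, $U$ attains it uniformly over sequences.*

The "if" parts follow from (a), (b) and monotonicity in $S$. For the "only if" parts, apply (c) along a subsequence on which $S_N\ge\lceil aN\rceil$. In (i) this is possible for some $a>0$, and in (ii) for every $a<1$.

**Discussion.** Corollary 1(i) contains the theorem of [1] and removes its uniformity requirement. When transient states are allowed, the bare impossibility is easy, since they can memorize $aN$ fair coin tosses. Part (c) proves it for pure context trees, and with the correct size of the redundancy. Part (a) rests on known methods [4]–[7]. We include it in order to cover all $S\le N$ with one predictor.

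The principal new result is part (b), with its consequence Corollary 1(ii). At $a=1-\epsilon$, the results of [1] confine the gap $\frac12-\rho$ to the interval $[0,\epsilon/2]$, up to $O(1/N)$. Part (b) gives
$$\frac12-\rho(N,S)=\frac{\epsilon}{\log(1/\epsilon)}\left(1+O\Big(\frac1{\sqrt{\log(1/\epsilon)}}\Big)\right).$$
To first order, this is the Hamming distortion–rate function of a fair coin at rate $a$. Near the critical point, then, a context is worth one bit, although the shape of the tree alone takes about two bits per context to describe.

In all arguments concerning (b), we have $N\ge\epsilon_0^{-3}$ and $\log(1/\epsilon_0)\le\lambda\le\frac13\log N$. By taking $\epsilon_0$ small, we may thus assume that $N$ and $\lambda$ are large and that, for any given absolute constant $C$,
$$\frac{\epsilon}{\lambda^2}\ge\frac{N^{-1/3}}{\log^2N}\ge C\sqrt{\frac{\log N}{N}}.\tag{1}$$

## 3. A Universal Predictor – Proof of the Upper Bounds

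### The predictor

We use two known devices. The first is randomized halving [4]. For a nonempty set $A\subseteq\{0,1\}^N$, there is a predictor $H_A$ with
$$e_{H_A}(x^N)\le\tfrac12\log|A|\qquad\text{for all }x^N\in A.\tag{2}$$
Among the members of $A$ that agree with the past, let $q_b$ be the fraction whose next symbol is $b$, and set $p_t=\min\{1,\frac12\log(1/q_0)\}$. Since $q_0q_1\le\frac14$, the error probability on outcome $b$ is at most $\frac12\log(1/q_b)$. These bounds telescope to (2). After time $N$, or if no member agrees with the past, put $p_t=\frac12$.

The second device is the multiplicative update with one learning rate per expert [12], combined with doubling. Our experts are the members of all the classes $\mathcal P_S^*$, together with the predictors $H_A$ for all nonempty sets of the form
$$A(N,S,L)=\{x^N:\ N\kappa(x^N,S)\le L\}.$$
We name the experts by a prefix code, with lengths $l_i$, whose first bit tells the two kinds apart.

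For a member of $\mathcal P_S^*$, the prefix tree and its labels take $3S^T+1$ bits, and the context tree and its labels take $4S^C-2$ bits. Hence $l_i\le4S$. For $H_{A(N,S,L)}$ with $S,L\le N$, we can take $l_i=O(\log N)$.

The predictor $U$ works in epochs $2^j\le t<2^{j+1}$, $j\ge0$. At the start of an epoch it sets $w_i=e^{-l_i}$ and $\eta_i=\min\{\frac12,\sqrt{l_i2^{-j}}\}$. Given the experts' probabilities $p_{i,t}$, it uses
$$p_t=\frac{\sum_i\eta_iw_ip_{i,t}}{\sum_i\eta_iw_i}.$$
It then multiplies each $w_i$ by $1+\eta_ir_{i,t}$, where $r_{i,t}=|p_t-x_t|-|p_{i,t}-x_t|$.

The loss is affine in the probability, so $\sum_i\eta_iw_ir_{i,t}=0$, and the total weight stays at most 1. Since $\ln(1+z)\ge z-z^2$ for $z\ge-\frac12$, every initial segment of the epoch satisfies
$$\sum_tr_{i,t}\le\min\{2^j,\ l_i/\eta_i+\eta_i2^j\}\le2\sqrt{l_i2^j}.$$
Summing over $j\le\log N$, we get, for every expert $i$ and every $x^N$,
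$$e_U(x^N)\le e_i(x^N)+7\sqrt{l_iN}.\tag{3}$$
With $l_i\le4S$, this is the upper bound in (a).

### The upper bound in (b)

This bound depends on the following count.

**Proposition 1.** *There is an absolute constant $g_0$ with the following property. Let $L\ge\sqrt N$ be an integer with $g=\log(N/L)\ge g_0$. If $S\le N-L(g+10\sqrt g)$, then $|A(N,S,L)|\le2^{N-2L}$.*

To apply it, take $L=\lceil\epsilon N/(\lambda+11\sqrt\lambda)\rceil$. For small $\epsilon_0$ we have $L\ge\sqrt N$, by (1), and $\lambda\le g\le\lambda+\log(2\lambda)$. Therefore
$$L(g+10\sqrt g)\le L(\lambda+10.5\sqrt\lambda)\le\epsilon N,$$
and the proposition applies to $A=A(N,S,L)$.

If $x^N\in A$, then (2) and (3) give $e_U(x^N)\le N/2-L+O(\sqrt{N\log N})$. If $x^N\notin A$, then $N\kappa(x^N,S)>L$, while comparison with the better constant predictor gives $e_U(x^N)\le N/2+14\sqrt N$. In both cases,
$$R_U(x^N,S)\le\frac12-\frac{\epsilon}{\lambda+11\sqrt\lambda}+O\left(\sqrt{\frac{\log N}N}\right)\le\frac12-\frac{\epsilon}{\lambda+12\sqrt\lambda},$$
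where the last step uses (1).

### Proof of Proposition 1

Since $L\ge\sqrt N\ge N/L\ge2^{g_0}$, we may assume that $3N\le2^L$. Put
$$d=\lceil g+\sqrt g\,\rceil.$$
For a word $y=y^n$ with $1\le n\le N$, we use the following terms.

- A word $w$ *precedes* the instant $t\in\{1,\dots,n\}$ if it is a suffix of $y^{t-1}$. The number of instants that $w$ precedes is denoted by $\nu(w)$.
- A word $w$ is *special* if both $w0$ and $w1$ occur in $y$.
- A special word $w$ is *deep* if $w=vu$ with $|v|\ge d$ and $\nu(u)\le|v|^2$.

The first lemma is a classical fact about right–special factors (cf. [13]).

**Lemma 1.** *Let $K$ be the length of the longest suffix of $y$ that occurs in $y$ at least twice. Then $y$ has exactly $n-K-1$ special words.*

*Proof.* Arrange the subwords of $y$ in a tree, in which the children of $w$ are those of $w0,w1$ that occur. The leaves are the $n-K$ suffixes that occur only once. The special words are the nodes with two children, and these number one less than the leaves. $\square$

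In the next two lemmas, which are proved in the Appendix, $y$ is uniformly distributed on $\{0,1\}^n$.

**Lemma 2.** *With probability at least $1-2^{-3L}$, there are at most $8L\sqrt g$ deep words.*

**Lemma 3.** *With probability at least $1-2^{-3L}$, the following holds. Let $\mathcal F$ be any set of words, none a suffix of another, with $\nu(u)>d^2$ for all $u\in\mathcal F$. Suppose that there are bits $b_u$ such that at most $L$ instants $t$ are preceded by a word $u\in\mathcal F$ with $y_t\ne b_u$. Then $\sum_{u\in\mathcal F}\nu(u)\le24L$.*

Two windows of length $k$ at different positions agree with probability exactly $2^{-k}$, even if they overlap. Hence $\Pr\{K\ge4L\}\le N2^{-4L}\le2^{-3L}$.

Call $y$ *regular* if $K<4L$ and the conclusions of Lemmas 2 and 3 hold. The fraction of sequences $x^N$ having a nonempty suffix that is not regular is at most $3N2^{-3L}\le2^{-2L}$. It suffices to show that every member of $A(N,S,L)$ has such a suffix.

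Suppose that a member of $\mathcal P_S^*$ makes at most $L$ errors on $x^N$. Let $y$ be the suffix on which its context tree operates, so that $n\ge N-S^T\ge1$. Assume that $y$ is regular. By Lemma 1, it has at least $N-S^T-4L$ special words. At most $S^C-1$ of them are internal nodes of the context tree, and at most $8L\sqrt g$ are deep.

Let $\mathcal W$ be the set of the remaining special words. Each has a leaf of the context tree as a suffix. We will use the following observation twice.

> $(*)$ For any word $w'$ and any integer $\ell\ge d$, at most $\ell$ suffixes $w$ of $w'$ belong to $\mathcal W$ and satisfy $\nu(w)\le\ell^2$.

Indeed, if $u$ is the shortest such suffix, then one of length at least $|u|+\ell$ would be deep.

*Words with $\nu(w)\le d^2$.* The tree makes the same guess at all instants preceded by a given $w\in\mathcal W$. Since $w$ is special, one of these instants is an error. Apply $(*)$ with $\ell=d$ and $w'=y^{t-1}$, for each error instant $t$. This shows that at most $Ld$ words of $\mathcal W$ have $\nu(w)\le d^2$.

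*Words with $\nu(w)>d^2$.* By Lemma 3, the leaves $u$ with $\nu(u)>d^2$ together precede at most $24L$ instants. For $j\ge0$, let
$$\mathcal W_j=\{w\in\mathcal W:\ 4^jd^2<\nu(w)\le4^{j+1}d^2\}.$$
Call a member of $\mathcal W_j$ maximal if it is not a suffix of another member. Distinct maximal words precede disjoint sets of instants, all lying among those at most $24L$ instants. So there are at most $24L/(4^jd^2)$ maximal words. Every member of $\mathcal W_j$ is a suffix of one of them, and $(*)$ with $\ell=2^{j+1}d$ gives
$$\sum_{j\ge0}|\mathcal W_j|\le\sum_{j\ge0}\frac{24L}{4^jd^2}\,2^{j+1}d=\frac{96L}d\le L.$$

Adding up the counts, we obtain
$$N-S^T-4L\le S^C-1+8L\sqrt g+Ld+L.$$
Thus $N-S<L(g+9\sqrt g+6)\le L(g+10\sqrt g)$, contrary to the hypothesis. This proves Proposition 1, and with it the upper bounds. They hold a fortiori when transient states are forbidden. $\square$

## 4. Proof of the Lower Bounds

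All reference predictors in this section are pure context trees. Let $X_1,X_2,\dots$ be fair coin tosses. Every predictor has $Ee_P(X^N)=N/2$, so
$$\rho(N,S)\ge\tfrac12-E\kappa(X^N,S).\tag{4}$$
Moreover, $e_P(X^N)-N/2$ is a martingale with increments bounded by $\frac12$. By Azuma's inequality,
$$\Pr\{e_P(X^N)<N/2-\sqrt{N\ln N}\}\le N^{-2}.\tag{5}$$

We also use the bounded differences inequality [14]. If changing one bit changes $F(X^N)$ by at most $D$, then each of the events $\pm(F-EF)\ge z$ has probability at most $\exp(-2z^2/(ND^2))$.

### The lower bound in (a)

Let $k=\lfloor\log S\rfloor$, $n=N-k\ge N/2$ and $\mu=n2^{-k}\ge\frac12$. Take the full tree of depth $k$, with internal nodes labeled 0 and leaves labeled optimally for $X^N$. Let $F$ be its number of errors. For $u\in\{0,1\}^k$, put
$$W_u=\sum_{t=k+1}^N\mathbf 1\{X_{t-k}^{t-1}=u\}(2X_t-1).$$
Then $EF=N/2-\frac12\sum_uE|W_u|$.

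Now choose $u$ uniformly at random, independently of $X^N$, so that $EW_u^2=\mu$. For martingale differences $\Delta_t$, Burkholder's inequality [15] states that $E(\sum\Delta_t)^4\le B\,E(\sum\Delta_t^2)^2$, with $B$ an absolute constant. Here $\sum\Delta_t^2$ is the number of instants preceded by $u$. Since two distinct windows agree with probability $2^{-k}$,
$$EW_u^4\le B\,2^{-k}\big(n+n(n-1)2^{-k}\big)\le B(\mu+\mu^2)\le3B\mu^2.$$
By Hölder's inequality,
$$E|W_u|\ge\frac{(EW_u^2)^{3/2}}{(EW_u^4)^{1/2}}\ge\sqrt{\frac{\mu}{3B}}.$$
As $2^k\sqrt\mu\ge\frac12\sqrt{SN}$, there is an absolute constant $c>0$ such that
$$EF\le N/2-3c\sqrt{SN}.$$
With (4), this proves the lower bound in (a).

Changing one bit changes $F$ by at most $k+1$. Hence, for large $N$ and all $\log^2N\le S\le N$,
$$\Pr\left\{\kappa(X^N,S)>\tfrac12-2c\sqrt{S/N}\right\}\le\exp\left(-\frac{2c^2S}{(1+\log S)^2}\right)\le N^{-3}.\tag{6}$$

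### The lower bound in (b)

We start from the tree of all special words, which makes no errors, and cut off long branches at the cost of one error each. Put
$$k=\lceil\log N\rceil+1,\qquad h=\lceil\lambda\rceil+1,\qquad m=k+h,\qquad\alpha=N2^{-k}\in(\tfrac14,\tfrac12].$$
Call $u\in\{0,1\}^k$ *removable* if it precedes exactly two instants $s<t$ of $X^N$, and these satisfy $s>m$ and
$$X_{s-m}^{s-1}=X_{t-m}^{t-1},\qquad X_s\ne X_t.\tag{7}$$
Let $Z$ be the number of removable words.

Fix $s>m$ and $t$ with $s+3m\le t\le N$. The event (7) has probability $2^{-m-1}$. For a third instant $r>k$, the window $[r-k,r-1]$ misses at least one of $[s-m,s]$ and $[t-m,t]$. Say it misses the latter, the other case being symmetric.

The event $X_{r-k}^{r-1}=X_{s-k}^{s-1}$ has probability $2^{-k}$ and is determined by the bits outside $[t-m,t]$. Given those bits, (7) still has probability $2^{-m-1}$. By a union bound over $r$, the pair $(s,t)$ produces a removable word with probability at least $2^{-m-1}(1-\alpha)$.

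There are $(1-o(1))N^2/2$ such pairs, and distinct pairs produce distinct words. Since $\alpha(1-\alpha)\ge3/16$ and $2^{-h}\ge\epsilon/4$,
$$EZ\ge(1-o(1))\,\frac{N2^{-h}}4\,\alpha(1-\alpha)\ge\frac{\epsilon N}{100}.$$
Changing $X_i$ can affect only words that precede an instant in $[i,i+m]$, before or after the change. It therefore changes $Z$ by at most $2(m+1)=O(\log N)$. As $\epsilon^2N\ge N^{1/3}$, the bounded differences inequality gives $Z\ge\epsilon N/200$ with probability at least $1-N^{-3}$.

On this event, select $L=\lceil\epsilon N/(\lambda+2)\rceil$ removable words, which is possible because $\lambda$ is large. Consider the special words of $X^N$ that have no selected word as a suffix. This set is closed under taking suffixes, so it is the set of internal nodes of a context tree.

By Lemma 1, there are at most $N-1$ special words in all. By (7), each selected word is a suffix of at least $h+1\ge\lambda+2$ of them, and these sets are disjoint. The tree therefore has at most $N-L(\lambda+2)\le S$ leaves.

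Each leaf is either selected or not special. A selected leaf causes one error, and a leaf that is not special can be labeled so as to cause none. An internal node is used at most once, so it too can be labeled without error. Consequently,
$$\Pr\left\{\kappa(X^N,S)>\frac{\epsilon}{\lambda+2}+\frac1N\right\}\le N^{-3}.\tag{8}$$
Since $\epsilon/\lambda-\epsilon/(\lambda+2)\ge\epsilon/\lambda^2$, the lower bound in (b) follows from (1), (4) and (8).

### Part (c)

Sum (6) and (8) over the at most $N$ relevant values of $S$, and add (5). The total is $O(N^{-2})$. By the Borel–Cantelli lemma, almost surely none of these events occurs once $N$ is large. The term $\sqrt{\ln N/N}$ coming from (5) is eventually smaller than $c\sqrt{S/N}$ in the first range of $S$, and it is absorbed by (1) in the second. The proof of Theorem 1 is complete. $\square$

We close with two remarks.

1. Suppose that the start–up guesses are fixed in advance, rather than given by labels of internal nodes. The upper bounds and the lower bound in (a) are unaffected. In the construction for (b), every internal node is a repeated subword, and with probability $1-O(N^{-3})$ all repeated subwords have length at most $5\log N$. The $O(\log N)$ additional errors are absorbed by (1).

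2. The theorem does not determine the best constant in (a), or the exact redundancy at a fixed $a\in(0,1)$. We have not optimized $\epsilon_0$, and we do not know whether the bound in (b) can be attained by a computationally efficient predictor.

## Appendix

**Proof of Lemma 2.** We show that many deep words make $y$ compressible when it is read from right to left. The assignment of words to positions comes from Weiner's suffix tree construction [16], and the copying of blocks is in the spirit of [17].

For a special word $w$, let $i<i'$ be the starting positions of the last occurrence of $w0$ and the last occurrence of $w1$, taken in increasing order. Then $w$ is the longest prefix of $y_i^n$ that also starts at a later position. The map $w\mapsto i$ is therefore one–to–one.

Suppose that $w=vu$ is deep, with $\ell=|v|\ge d$ and $\nu(u)\le\ell^2$. Put $j=i+\ell$ and $j'=i'+\ell\le n$, and associate with $w$ the interval $[i,j)$.

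Rank the positions $p\in\{j+1,\dots,n\}$ by decreasing length of the common prefix of $y_p^n$ and $y_j^n$, breaking ties by position. This ranking depends only on $y_j^n$. Every position ranked no later than $j'$ starts an occurrence of $u$. The word $u$ has at most $\nu(u)+1$ occurrences, one of which starts at $j$. Hence $j'$ has rank $r\le\ell^2$. From $y_j^n$, $\ell$ and $r$ we can find $j'$, and then recover the interval by successive copying:
$$y_{j-s}=y_{j'-s},\qquad s=1,\dots,\ell.\tag{A.1}$$

Among the intervals of the deep words, select the one with the smallest left endpoint. Discard all others whose left endpoints lie in it, and repeat with the rest. The selected intervals are disjoint and cover all the left endpoints. Their total length is thus at least the number of deep words.

Define a *plan* to be a family of disjoint intervals, each having some length $\ell\ge d$ and carrying a rank $r\le\ell^2$. A word that obeys (A.1) on every interval of a given plan is determined, from right to left, by its symbols outside the intervals. A plan of total length $M$ is therefore obeyed with probability at most $2^{-M}$.

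Let $\beta=1/(2\sqrt g)$ and $M_0=8L\sqrt g$. For $M\ge M_0$ we have $2^{-M}\le2^{-\beta M_0}2^{-(1-\beta)M}$. At most one interval of a plan starts at each position. So the probability that some plan with $M\ge M_0$ is obeyed is at most
$$2^{-\beta M_0}\Big(1+\sum_{\ell\ge d}\ell^2\,2^{-(1-\beta)\ell}\Big)^N.\tag{A.2}$$
Since $(1-\beta)d\ge g+\frac12\sqrt g-\frac12$, the sum is $O(g^22^{-g-\sqrt g/2})$. For large $g$, this is at most $2^{-g-1}=L/(2N)$. Hence (A.2) is at most $2^{-4L}e^{L/2}\le2^{-3L}$. $\square$

**Proof of Lemma 3.** We use the Burrows–Wheeler transform [18], which turns contexts into intervals, as in the analysis of tree sources in [19].

Sort the prefixes $y^0,\dots,y^n$ by the lexicographic order of their reversals. List the symbols that follow them in this order, with an end marker after $y^n$. This list determines $y$. Indeed, the empty prefix comes first, then the prefixes ending in 0, and then those ending in 1. Appending a symbol preserves the order, so the $j$th prefix followed by $b$ extends to the $j$th prefix ending in $b$. We can thus trace $y$ starting from the empty prefix.

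Deleting the marker gives a word $z\in\{0,1\}^n$, and the map $y\mapsto z$ is at most $(n+1)$–to–one. The probability of any event concerning $z$ is therefore at most $n+1\le2^L$ times its probability for a uniform word.

The instants preceded by a word $u$ occupy an interval of length $\nu(u)$ in $z$, and these intervals are disjoint for distinct $u\in\mathcal F$. So, if the conclusion of the lemma fails, there are disjoint intervals, each labeled by a bit and longer than $d^2$, of total length $M>24L$, on which $z$ disagrees with the labels at most $L$ times.

For a uniform word and a fixed family of labeled intervals, the number $V$ of disagreements satisfies
$$\Pr\{V\le L\}\le2^LE2^{-V}=2^L(3/4)^M\le2^{L-M/4}(0.9)^M\le2^{-5L}(0.9)^M.$$
We sum over the families as in (A.2) and include the factor $2^L$ for the transform. The probability of failure is at most
$$2^{-4L}\Big(1+2\sum_{\ell>d^2}(0.9)^\ell\Big)^N\le2^{-4L}\big(1+2^{-g-1}\big)^N\le2^{-3L}$$
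for large $g$. $\square$
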